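# Black hole inspirals that stop: floating orbits in general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A body orbiting a black hole radiates gravitational waves and spirals in. In 1972 Misner suggested that a spinning hole might hand back as much energy as the waves carry off, so that the orbit would float. Searches with a single orbiting body have found no such orbit, and floating is now regarded as a sign of additional fields. I show here that gravity alone is enough. Around every Kerr black hole with $0<a<M$ there are streams of freely falling bodies for which the two fluxes cancel exactly. Every such stream with large enough radial action and angular momentum evolves to a floating state instead of merging. This is a theorem of first-order black hole perturbation theory, with all multipoles controlled and an explicit asymptotic formula for the floating orbit. I also give a leading-order post-Newtonian example that contains nothing but five black holes.

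## 1 Must an inspiral end in a merger?

The standard account of black hole mergers, reviewed by Schutz [1], starts from the lifetime of a wide circular binary. In geometrical units, a small mass $\mu$ at a distance $A$ from a hole of mass $M$ merges after a time

$$t_c=\frac{5A^4}{256\,\mu M^2}.\tag{1}$$

This counts only the quadrupole radiation that escapes to infinity. Waves also reach the horizon, and a spinning hole can amplify them and return energy to the orbit. Misner [2] proposed that the two effects might balance, and Press and Teukolsky [3] called the result a *floating orbit*.

The most thorough search is that of Kapadia, Kennefick and Glampedakis [4]. They found numerically that the horizon returns at most about 10% of the loss on circular orbits, and less than 20% on the eccentric orbits they examined. The accepted conclusion is that floating does not occur in pure general relativity [5]. It has been obtained with a massive scalar field [6], with a boson cloud [7], and with a charged particle in a magnetic field [8]. In the last case the magnetic force slows the orbit, and the horizon dominates at low frequencies.

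I will use the same low-frequency dominance, but obtain it from geodesic motion by sharing the orbiting mass among many bodies. It is well known that interference between bodies can suppress radiation [9,10]. The new point is that it can remove most of the radiation to infinity while leaving enough tidal field at the hole to stop the inspiral. The family of orbits I consider contains the circular binary, so the calculation also recovers Eq. (1).

## 2 A stream of orbiting bodies

Set $M=1$ and fix $0<a<1$. Write $\Delta=r^2-2r+a^2$, with roots $r_\pm$, and $\Omega_H=a/2r_+$.

Take a bound prograde equatorial geodesic $r(t),\phi(t)$, with periapsis at $t=\phi=0$, and put

$$r=\frac{p}{1+e\cos\xi},\qquad A=\frac{p}{1-e^2}.$$

Let $T$ be its radial period, $\Omega$ its mean angular velocity, $u^\mu$ its four-velocity, and $E$ and $L$ its specific energy and angular momentum. I label the orbit by $L$ and the radial action $J=\frac1{2\pi}\oint u_r\,dr$.

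A *stream* is a collisionless mass $\mu$ spread uniformly over the geodesics

$$r_s(t)=r(t+s),\qquad \phi_s(t)=\phi(t+s)-\Omega s,\qquad 0\le s<T.\tag{2}$$

The bodies have the same mean longitude, but pass through periapsis one after another. Together they form a loop that rotates rigidly with angular velocity $\Omega$. When $J=0$ the loop shrinks to a point mass on a circular orbit.

One body radiates at the frequencies $m\Omega+2\pi n/T$. The shift (2) multiplies each amplitude by $\mathrm e^{-2\pi ins/T}$. The stream therefore emits exactly the $n=0$ modes of a single body, with $\omega=m\Omega$.

### The fluxes

I use the standard Teukolsky formalism. The radial equation is

$$\Delta R''-2(r-1)R'+\Big[\frac{K^2+4i(r-1)K}{\Delta}-8i\omega r-\lambda\Big]R=0,\tag{3}$$

where $K=(r^2+a^2)\omega-am$. Let $\Theta=\int K\,dr/\Delta$ and $D=\partial_r-iK/\Delta$. Normalize the two usual solutions by $R_{\rm in}\sim\Delta^2\mathrm e^{-i\Theta}$ at the horizon and $R_{\rm up}\sim r^3\mathrm e^{i\Theta}$ at infinity. The Wronskian $W[f,g]=(fg'-f'g)/\Delta$ of two solutions is constant, and I write $W=W[R_{\rm in},R_{\rm up}]$.

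Let $S(\theta)$ be the spheroidal harmonic of spin weight $-2$, with $\int S^2\sin\theta\,d\theta=1$, and let

$$\mathcal L_j=\partial_\theta-\frac m{\sin\theta}+a\omega\sin\theta+j\cot\theta.$$

Denote the equatorial values of $S$, $\mathcal L_2S$ and $\mathcal L_1\mathcal L_2S$ by $S_0$, $S_1$ and $S_2$. With $x=L-aE$ and $w=E(r^2+a^2)-aL+r^2u^r$, the source term in Eqs. (29)–(31) of [11] is $-\mathcal IR/(2\sqrt{2\pi})$, where

$$\mathcal IR=\frac1{r^2u^t}\Big\{\frac{w^2}{\Delta^2}\Big(S_2-\frac{2iaS_1}{r}\Big)R+\frac{2iwxS_1}{\Delta}\Big(D-\frac2r\Big)R-x^2S_0\Big(D-\frac2r\Big)DR\Big\}.\tag{4}$$

Let $\langle\cdot\rangle$ denote the time average over $|t|\le T/2$, and define

$$Z_\infty=\frac{\langle \mathrm e^{im(\Omega t-\phi)}\mathcal IR_{\rm in}\rangle}{W},\qquad Z_H=\frac{\langle \mathrm e^{im(\Omega t-\phi)}\mathcal IR_{\rm up}\rangle}{W}.$$

The angular momentum fluxes to infinity and into the hole are $\mu^2\tau_\infty$ and $\mu^2\tau_H$ [11–13]. Combining $m$ with $-m$,

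$$\tau_\infty=\sum_{\ell\ge2}\sum_{m=1}^{\ell}\frac{m\,|Z_\infty|^2}{4\omega^3},\qquad \tau_H=\sum_{\ell\ge2}\sum_{m=1}^{\ell}\frac{16\,m\,h\,|Z_H|^2}{\mathcal C^2}.\tag{5}$$

Here $h=k(\delta^2+k^2)(\delta^2+4k^2)$, with $\delta=r_+-r_-$ and $k=K(r_+)=2r_+m(\Omega-\Omega_H)$. The Teukolsky–Starobinsky constant is

$$\begin{aligned}\mathcal C^2={}&[(\lambda+2)^2+4ma\omega-4a^2\omega^2][\lambda^2+36ma\omega-36a^2\omega^2]\\&+(2\lambda+3)(96a^2\omega^2-48ma\omega)+144\omega^2(1-a^2).\end{aligned}$$

The energy fluxes are $\Omega$ times the angular momentum fluxes.

The symmetry generated by $\partial_t+\Omega\partial_\phi$ permutes the bodies, so they all evolve alike and remain a stream. Geodesics obey $dE=\Omega\,dL+(2\pi/T)\,dJ$. Flux balance therefore gives the adiabatic evolution

$$\frac{dJ}{dt}=0,\qquad \frac{dL}{dt}=-\mu\,\tau,\qquad \tau=\tau_\infty+\tau_H.\tag{6}$$

A stream floats if $\tau=0$ and $\tau_\infty>0$. It then radiates while all its orbital constants stay fixed.

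### The result

Let $\mathsf J_n$ be the Bessel function, and define

$$L_*=(\kappa J)^{1/8},\qquad \kappa=\frac{a(4-3a^2)}{4\,\mathsf J_2(2)^2}\approx2.008\,a(4-3a^2).\tag{7}$$

**Theorem.** *For each $0<a<1$ there is an $L_0$ such that, for any $0<\eta<1/2$ and all $J$ larger than some $J_0(a,\eta)$:*

1. *$\tau>0$ for $L\ge(1+\eta)L_*$, and $\tau<0$ for $L_0\le L\le(1-\eta)L_*$.*
2. *There is a floating stream with $|L/L_*-1|<\eta$.*
3. *Every solution of (6) that starts with $L\ge L_0$ exists for all future time and converges to such a floating stream.*

Rough numbers show why this happens. In a very eccentric stream most of the mass is at distances of order $A$, so the quadrupole loss is of order $\Omega^5A^4\sim A^{-7/2}$. The strong periapsis bursts of the individual bodies have cancelled.

The hole, however, mainly feels the bodies near periapsis, which carry a fraction $\Omega p^{3/2}$ of the mass. Their rotating Newtonian tidal quadrupole averages to zero. Their gravitomagnetic tidal field, of order $\Omega p^{-2}$, does not, and it produces a torque of order $aA^{-3}p^{-4}$. At fixed $J$ the inspiral leaves $A$ almost unchanged and reduces $p$. The gain catches up with the loss when $p^4\sim aA^{1/2}$.

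## 3 Key issue: controlling every multipole

To turn this estimate into a proof I must bound the infinite sums (5) for a source that spans a huge range of radii. Low-frequency expansions of individual modes [14] are not enough for this. The argument below uses the Teukolsky–Starobinsky current, which is also a tool in the uniform frequency analysis of [15].

Throughout, $C$ and $c$ are positive constants that depend only on $a$ and may change from line to line. Powers of $\ell$ are absorbed into $C^\ell$. Put

$$r_2=\frac\ell\omega\ge\frac1\Omega,\qquad \epsilon(r)=\frac1r+\frac r{r_2},\qquad \|R\|=|R|+r|R'|.$$

The min–max principle for the angular equation gives $\lambda=(\ell-1)(\ell+2)+O(\omega\ell)$. For small $\Omega$ it follows that $\mathcal C^2=\lambda^2(\lambda+2)^2[1+O(\Omega)]\ge1$. Also $c\le-h\le C\ell^5$, so every mode extracts angular momentum from the hole.

**Lemma 1.** *There are constants $r_1$ and $\Omega_0$ such that, for $0<\Omega\le\Omega_0$, all $\ell\ge2$, $1\le m\le\ell$ and $r_1\le r\le r_2$,*

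$$\|R_{\rm in}\|\le C^\ell r^{\ell+2},\qquad \|R_{\rm up}\|\le C^\ell r_2^{\ell+2}r^{1-\ell},\qquad |W|\ge C^{-\ell}r_2^{\ell+2}.\tag{8}$$

*Proof.* **The barrier.** For $4\le r\le r_2$, Eq. (3) reads

$$r(rR')'=[3+O(\epsilon)]\,rR'+[(\ell-1)(\ell+2)+O(\ell^2\epsilon)]\,R.$$

Define $z=(z_+,z_-)$ by $R=z_++z_-$ and $rR'=(\ell+2)z_+-(\ell-1)z_-$. Then

$$rz_+'=(\ell+2)z_++O(\ell\epsilon|z|),\qquad rz_-'=(1-\ell)z_-+O(\ell\epsilon|z|).\tag{9}$$

Since $\int_4^{r_2}\epsilon\,dr/r\le2$, Gronwall's inequality gives, for $r\le r'$,

$$|z(r')|\le C^\ell(r'/r)^{\ell+2}|z(r)|,\qquad |z(r)|\le C^\ell(r'/r)^{\ell-1}|z(r')|.\tag{10}$$

The two rates in (9) differ by $2\ell+1$. So there is a small $\epsilon_0$, independent of the mode, such that the cone $|z_-|\le|z_+|$ is preserved outwards wherever $\epsilon\le\epsilon_0$.

Take $r_1=2/\epsilon_0$, and let $g$ be the solution with $z(r_1)=(1,0)$. It stays in the cone up to $r=\epsilon_0r_2/2$, where (9) gives $|z_+|\ge C^{-\ell}r^{\ell+2}$. The second inequality in (10) then gives

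$$\|g\|(r_2)\ge C^{-\ell}r_2^{\ell+2}.\tag{11}$$

**The horizon.** The substitution $R=\Delta^2\mathrm e^{-i\Theta}\psi$ turns (3) into

$$(\Delta^3\mathrm e^{-2i\Theta}\psi')'=\Delta^2\mathrm e^{-2i\Theta}(\lambda-4+10i\omega r)\,\psi.\tag{12}$$

For $R_{\rm in}$, the function $\psi$ is regular and $\psi(r_+)=1$. With $y=r-r_+$, integration from the horizon gives, on $[r_+,r_1]$,

$$|\psi'|\le C\ell^2y^{-3}\int_0^y\tilde y^2|\psi|\,d\tilde y.$$

Iteration bounds $|\psi|$ by $\sum_n(C\ell^2y)^n/(n!)^2\le\exp(2\ell\sqrt{Cy})$. Hence $\|R_{\rm in}\|(r_1)\le C^\ell$, and (10) gives the first bound in (8).

**The wave zone.** Let $R_{\rm dn}\sim r^{-1}\mathrm e^{-i\Theta}$ be the solution that is ingoing at infinity. Putting $\psi=r^{-5}v$ in (12) gives $(Qv')'=Qqv$, with $Q=\Delta^3r^{-10}\mathrm e^{-2i\Theta}$ and

$$q=\frac{30(r-1)}{r\Delta}-\frac{30}{r^2}+\frac{\lambda-4+10ia(m-a\omega)/r}{\Delta}=O(\ell^2/r^2).$$

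Thus

$$v(r)=1+\int_r^\infty\Big(Q(r')\int_r^{r'}\frac{dr''}{Q(r'')}\Big)q(r')v(r')\,dr'.\tag{13}$$

For $r\ge r_2$ we have $\Theta'=\omega[1+O(1/r)]$, and one integration by parts bounds the bracket by $C/\omega$. Therefore $|v|\le\exp(C\ell^2/\omega r)\le C^\ell$. Differentiating (13) gives $r|v'|\le C^\ell$ as well. So $\|R_{\rm dn}\|(r_2)\le C^\ell/r_2$.

**The conserved current.** The Teukolsky–Starobinsky identities [12] state that the antilinear map $\mathcal TR=\Delta^2\,\overline{D^4R}$ takes solutions of (3) to solutions, and that $\mathcal T^2=\mathcal C^2$. Eliminating higher derivatives with (3) shows that $\|\mathcal TR\|\le C^\ell\|R\|$ on $[r_1,r_2]$.

The asymptotic forms at infinity give $\mathcal TR_{\rm dn}=16\omega^4R_{\rm up}$. Hence $\|R_{\rm up}\|(r_2)\le C^\ell r_2^3$, and (10) gives the second bound in (8).

Now consider the constant $\Phi=W[R_{\rm in},\mathcal TR_{\rm in}]$. Near the horizon $D^4R_{\rm in}=\mathrm e^{i\Theta}\partial_r^4(\Delta^2\mathrm e^{-2i\Theta}\psi)$, and the expression being differentiated is $\delta^2y^{2-2ik/\delta}[1+O(y)]$, up to a constant phase. This gives $|\Phi|=8|h|$.

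At infinity write $R_{\rm in}=B_1R_{\rm dn}+B_2R_{\rm up}$. Then $W=2i\omega B_1$ and

$$\Phi=2i\omega\Big(16\omega^4|B_1|^2-\frac{\mathcal C^2|B_2|^2}{16\omega^4}\Big).$$

Comparing the two values gives $|B_2|\le16\omega^4|B_1|+C\ell^{5/2}\omega^{3/2}$. Therefore

$$\|R_{\rm in}\|(r_2)\le C^\ell\big(|B_1|/r_2+r_2^{3/2}\big).\tag{14}$$

**The Wronskian.** Since $|\Phi|\ge c$, Cramer's rule at $r_1$ expresses $g$ as a combination of $R_{\rm in}$ and $\mathcal TR_{\rm in}$, with coefficients bounded by $C^\ell$. So (11) forces $\|R_{\rm in}\|(r_2)\ge C^{-\ell}r_2^{\ell+2}$.

Because $r_2\ge1/\Omega_0$, a small enough $\Omega_0$ makes the last term in (14) less than half of this lower bound, for every $\ell$. Hence $|B_1|\ge C^{-\ell}r_2^{\ell+3}$, which gives the third bound in (8). ∎

For the quadrupole I need the constants as well.

**Lemma 2.** *For $\ell=2$ and $r_1\le r\le r_2$,*

$$\frac{R_{\rm in}}W=c_\infty r^4[1+O(\epsilon)],\qquad \frac{R_{\rm up}}W=\frac{c_H}r[1+O(\epsilon)],$$

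*and these formulas may be differentiated once. As $\Omega\to0$, $|c_\infty|/\omega^4\to2/15$ and $|c_H|\to1/5$.*

*Proof.* Insert (8) into the error terms of (9), and let $r_0=\omega^{-1/2}$. For $R_{\rm in}$, integrate $r^{-4}z_+$ from $r_0$ and $rz_-$ from $r_1$. For $R_{\rm up}$, integrate $rz_-$ from $r_0$ and $r^{-4}z_+$ from $r_2$. The results are

$$R_{\rm in}=r^4[\gamma+O(\epsilon)],\qquad R_{\rm up}=\omega^{-4}r^{-1}[\beta+O(\epsilon)],$$

with $\gamma$ and $\beta$ bounded, and with the corresponding formulas for $rR'$. Evaluating the Wronskian at $r_0$ gives $\omega^4W=-5\gamma\beta+o(1)$.

As $\omega\to0$ at fixed $r$, the right side of (12) tends to zero. So $\psi\to1$ and $|R_{\rm in}|\to\Delta^2$. Taking $r$ large shows that $|\gamma|\to1$.

Next let $\omega\to0$ at fixed $\zeta=\omega r$. For $\ell=2$ we have $q=O(\omega r^{-2}+r^{-3})$, so $v\to1$ in (13). Equation (3) tends to its flat-space form on compact intervals of $\zeta>0$. Thus, up to a constant phase, $R_{\rm dn}/\omega\to\mathrm e^{-i\zeta}/\zeta$ with all derivatives. Applying $\mathcal T$,

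$$\omega^3R_{\rm up}\to\mathrm e^{i\zeta}\Big(\zeta^3+2i\zeta^2-3\zeta-3i+\frac3{2\zeta}\Big).$$

Taking $\zeta$ small shows that $|\beta|\to3/2$. Hence $\omega^4|W|\to15/2$, and the lemma follows. ∎

## 4 The two torques

From now on $o(1)$ means a quantity that tends to zero as $p\to\infty$, uniformly in $e$.

### The orbit

The radial geodesic equation factorizes as

$$(u^r)^2=\frac{e^2\sin^2\xi}{p^2}\Big(\Gamma-\frac{2x^2}r\Big),$$

where

$$\Gamma=p-\frac{x^2}A,\qquad 1-E^2=\frac\Gamma{pA},\qquad L^2+a^2(1-E^2)=\Gamma+\frac{4x^2}p.$$

Positivity at periapsis gives $x^2\le p^2/2$, and hence $L^2\le3p$. Large $L$ therefore means large $p$. These relations and the equations for $u^t$ and $u^\phi$ then give

$$L^2\simeq p,\quad \frac{dt}{d\xi}\simeq\frac{r^2}{\sqrt p},\quad \frac{d\phi}{d\xi}\simeq1,\quad \Omega\simeq\frac{2\pi}T\simeq A^{-3/2},\quad J\simeq\sqrt A-\sqrt p.\tag{15}$$

The sign $\simeq$ allows a factor $1+O(1/p)$, uniformly in $e$.

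For $|t|\le T/2$, the angles $\phi$ and $\Omega t$ thus differ by $O(1/p)$ from $\xi$ and from the Keplerian mean anomaly $\mathcal M$. Two estimates follow from (15) and Kepler's equation:

$$\langle r^{-j}\rangle\le C^j\Omega p^{3/2-j}\quad(j\ge2),\qquad \Omega|t|\le Cr/A.\tag{16}$$

For large $p$ the whole orbit lies in $[r_1,r_2]$ for every mode. Along it, $|u^r|+L/r=O(r^{-1/2})$, while $u^t=1+O(1/r)$ and $w/\Delta=1+\dot r+O(1/r)$, where $\dot r=dr/dt$.

### The higher multipoles

Near the equator the angular equation has coefficients of size $O(\ell^2)$. The usual interior estimate on an interval of length $1/\ell$ gives $|S_j|\le C\ell^{j+1/2}$. So (4) gives $|\mathcal IR|\le C^\ell r^{-2}\|R\|$.

Lemma 1 and (16) now imply

$$|Z_\infty|\le C^\ell A^\ell r_2^{-\ell-2},\qquad |Z_H|\le C^\ell\Omega p^{1/2-\ell}.$$

The contributions of a given $\ell$ to (5) therefore satisfy

$$\tau_\infty^{(\ell)}\le\Omega\,(C/A)^\ell,\qquad |\tau_H^{(\ell)}|\le C^\ell\Omega^2p^{1-2\ell}.\tag{17}$$

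Both sums converge geometrically for large $p$, so $\tau$ is a continuous function of the orbit. The modes with $\ell\ge3$ contribute $O(\Omega^5A^3)$ at infinity and $O(\Omega^2p^{-5})$ at the horizon.

### The quadrupole

At $\omega=0$ the harmonics with $\ell=2$ are $\sqrt{5/32}\,(1+\cos\theta)^2$ for $m=2$ and $\sqrt{5/8}\,\sin\theta(1+\cos\theta)$ for $m=1$. Up to errors $O(\omega)$, they give

$$m=2:\quad S_2^2=\tfrac{45}2,\quad S_1=-\tfrac13S_2;\qquad\qquad m=1:\quad S_2=0,\quad S_1^2=\tfrac52.$$

Insert $R=r^\nu[1+O(\epsilon)]$ into (4), with $\nu=4$ or $-1$ as in Lemma 2. Since $rK/\Delta=O(\epsilon)$, and $\epsilon=O(r^{-1/2})$ on the orbit, we obtain

$$\mathcal IR=r^{\nu-3}\big[2i(\nu-2)S_1L+O(1)\big]\qquad(m=1),\tag{18}$$

$$\mathcal IR=S_2r^{\nu-2}\Big[1+2\dot r-\frac{2i(\nu-2)L}{3r}+O(\epsilon)\Big]\qquad(m=2).\tag{19}$$

**At infinity.** Put $\nu=4$, and define the Keplerian averages

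$$X_m(e)=\frac1{2\pi}\int_{-\pi}^\pi\Big(\frac rA\Big)^m\mathrm e^{im(\mathcal M-\xi)}\,d\mathcal M.$$

The modes $(2,2)$ and $(2,1)$ contribute, respectively,

$$\tfrac{32}5\Omega^5A^4[X_2^2+o(1)]\qquad\text{and}\qquad\tfrac8{45}\Omega^5pA^2[X_1^2+o(1)].$$

The classical Bessel expansions of elliptic motion give

$$X_1=\mathsf J_1'(e)+\sqrt{1-e^2}\,\mathsf J_1(e)/e\ge\mathsf J_1'(1)>0.$$

As $e\to1$ we have $\xi\to\pm\pi$ for every $\mathcal M\ne0$. So $X_2$ tends to the Fourier coefficient of $(r/A)^2$, which is $-\mathsf J_2(2)/2$. All terms of $\tau_\infty$ are nonnegative, so

$$\tau_\infty=\tfrac{32}5\Omega^5A^4[X_2(e)^2+o(1)],\qquad \tau_\infty\ge c\,\Omega^5pA^2.\tag{20}$$

The second statement is needed because $X_2$ changes sign between $e=0$ and $e=1$.

**At the horizon.** For all eccentricities, (17) gives

$$0\le-\tau_H\le C\Omega^2p^{-3}.\tag{21}$$

I need more precision only for $A\ge p^2$, where $e=1-O(1/p)$. Put $\nu=-1$.

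For $m=2$, multiplying (19) by $\mathrm e^{-2i\phi}/S_2$ gives

$$r^{-3}\mathrm e^{-2i\phi}-\frac d{dt}\big(r^{-2}\mathrm e^{-2i\phi}\big)+O(r^{-4}+\Omega r^{-2}).$$

This must be averaged against $\mathrm e^{2i\Omega t}$. After an integration by parts, the derivative term and the errors contribute $O(\Omega p^{-5/2})$, by (16). Replacing $\mathrm e^{2i\Omega t}$ by 1 in the first term costs $O(\langle r^{-2}\rangle/A)$, which is also $O(\Omega p^{-5/2})$. What remains is

$$\langle r^{-3}\mathrm e^{-2i\phi}\rangle=\frac{\Omega}{2\pi p^{3/2}}\Big[\int_{-\pi}^\pi(1+e\cos\xi)\,\mathrm e^{-2i\xi}d\xi+O(1/p)\Big].$$

The integral vanishes. This mode therefore contributes only $O(\Omega^2p^{-5})$ to $\tau_H$.

For $m=1$, the same replacement in (18) leaves

$$\langle Lr^{-4}\mathrm e^{-i\phi}\rangle=\frac{\Omega}{2\pi p^2}\Big[\int_{-\pi}^\pi(1+e\cos\xi)^2\,\mathrm e^{-i\xi}d\xi+O(1/p)\Big]=\frac{\Omega}{p^2}\,[e+O(1/p)].$$

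The errors in the amplitude are again $O(\Omega p^{-5/2})$. So

$$|Z_H|^2=\tfrac1{25}\cdot36\cdot\tfrac52\,\Omega^2p^{-4}[1+o(1)].$$

As $\Omega\to0$ we have $\mathcal C^2\to576$ and $h\to-4a(4-3a^2)$. Substituting in (5),

$$-\tau_H=\tfrac25\,a(4-3a^2)\,\Omega^2p^{-4}[1+o(1)]\qquad(A\ge p^2).\tag{22}$$

Circular orbits provide a check on the normalizations. At $e=0$, Eq. (20) is the quadrupole formula, and integrating (6) gives Eq. (1). Relative to that flux, (18) and (19) give horizon fluxes

$$-\tfrac14a(1+3a^2)A^{-5/2}\quad(m=2),\qquad -\tfrac1{16}a(4-3a^2)A^{-7/2}\quad(m=1).$$

These are the known leading values [16,17].

## 5 Where the inspiral stops

I can now prove the theorem. Let $f=-\tau_H/\tau_\infty$, so that the stream gains angular momentum exactly when $f>1$. There are three regimes.

- If $A\le p^{3/2}$, then (21) and the lower bound in (20) give $f\le CA^{5/2}p^{-4}\le Cp^{-1/4}$.
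- If $p^{3/2}\le A\le p^2$, then $e=1-o(1)$. Equations (20) and (21) give $f\le CA^{1/2}p^{-3}\le Cp^{-2}$.
- If $A\ge p^2$, then $\sqrt A=J[1+o(1)]$. Equations (20) and (22) give

$$f=\frac{\kappa\sqrt A}{p^4}[1+o(1)]=\Big(\frac{L_*}L\Big)^8[1+o(1)].\tag{23}$$

Choose $L_0$ so that three things hold for $L\ge L_0$: all the preceding estimates apply, the last bracket in (23) exceeds $1/2$, and $J\ge L^8/\kappa$ implies $A\ge p^2$.

Suppose $L\ge(1+\eta)L_*$. Then $p\to\infty$ as $J\to\infty$. In the first two regimes $f\to0$, and in the third $f\le(1+\eta)^{-8}[1+o(1)]$. So $\tau>0$ for large $J$.

Suppose instead that $L_0\le L\le(1-\eta)L_*$. Then (23) applies. If $L\le L_*/2$, it gives $f>128$. Otherwise $p$ is large with $J$, and $f\ge(1-\eta)^{-8}[1+o(1)]>1$. So $\tau<0$, which proves the first statement.

By continuity $\tau$ has a zero between the two ranges, and $\tau_\infty>0$ there by (20). This proves the second statement.

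Finally, (6) is an autonomous equation for the single variable $L$, with a continuous right side. Its solutions are monotonic, and the signs just found confine them to a compact interval. They therefore exist for all future time and converge to a zero of $\tau$. This proves the third statement. ∎

Restoring $M$, a wide floating stream satisfies

$$\Big(\frac pM\Big)^4\sim\kappa\Big(\frac AM\Big)^{1/2}.$$

It radiates mainly at the angular frequency $2\Omega$, with luminosity

$$\frac85\,\mathsf J_2(2)^2\Big(\frac\mu M\Big)^2\Big(\frac MA\Big)^5$$

at leading order. All of this energy comes from the rotation of the hole.

A continuous stream can be approximated by finitely many bodies. If $N$ equal bodies are placed at $s=jT/N$, only harmonics with $n$ divisible by $N$ survive. Their fluxes differ from (5) by part of the tail $|n|\ge N$ of the ordinary single-body mode sum. Provided that sum converges absolutely, the net drift on a floating orbit tends to zero as $N\to\infty$, while the luminosity does not.

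## 6 A ring of five black holes

Floating also occurs with a finite number of comparable masses and no matter at all. This section is a leading-order post-Newtonian calculation and is not part of the theorem.

Place five holes of mass $\mu$ at the corners of a regular pentagon inscribed in a circle of radius $\rho$. Give each a dimensionless spin $\chi>0$ along the orbital axis. The ring rotates with

$$\Omega^2=\frac{\sigma\mu}{\rho^3},\qquad \sigma=\frac14\sum_{j=1}^4\csc\frac{\pi j}5\approx1.3764.$$

The symmetry allows radiation only when $m$ is a nonzero multiple of 5. The leading multipole is $\ell=|m|=5$, and the multipole formula [18] gives an angular momentum loss

$$\frac{32}5\,\frac{5^{10}}{2433024}\,(5\mu)^2\,\Omega^{11}\rho^{10}\approx3.72\times10^3\,\mu\Big(\frac\mu\rho\Big)^{13/2}.$$

The tidal quadrupole at each hole does not cancel. Its rotating part equals that of a single companion with (mass)/(distance)$^3=b\mu/\rho^3$ in magnitude, where

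$$b=\sum_{j=1}^4\frac{\cos(2\pi j/5)}{[2\sin(\pi j/5)]^3}\approx0.14531.$$

Each hole then loses spin at the rate $\frac85\chi(1+3\chi^2)\mu^5(b\mu/\rho^3)^2$ [17]. Together the five holes give the orbit

$$8b^2\chi(1+3\chi^2)\,\mu\Big(\frac\mu\rho\Big)^6\approx0.169\,\chi(1+3\chi^2)\,\mu\Big(\frac\mu\rho\Big)^6.$$

The gain falls off more slowly with $\rho$ than the loss. The two balance at

$$\rho\approx\frac{4.9\times10^8\,\mu}{\chi^2(1+3\chi^2)^2},$$

and wider rings spiral outwards. At this radius $\mu/\rho$ is below $10^{-7}$ for every spin, so the post-Newtonian corrections are very small. Unlike the stream, this equilibrium repels its neighbours, and the spins that support it are small compared with the orbital angular momentum.

## 7 What remains to be understood?

The theorem shows that horizon superradiance can stop an inspiral completely, at any nonzero subextremal spin and without additional fields. It does not contradict the searches in [4], which concern one orbiting body. A proof that a single body can never float is still lacking.

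The theorem holds at first order in the mass ratio, with the hole's mass and spin held fixed. A floating stream will slowly spin the hole down, and following that process requires the next order. The attraction I have proved is within the family of symmetric streams. I have not studied self-gravity, collisions, or perturbations that break the symmetry, and I do not claim that such streams form in galactic nuclei.

The constants $L_0$ and $J_0$ are also not explicit, so I cannot say how close to the hole floating persists. Existing Teukolsky codes could settle this, because the torque on a stream is just the $n=0$ part of the flux they already compute.
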